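\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcounter{claims}[theorem]
\newtheorem{claim}[claims]{Claim}
\newtheorem*{charagain}{Theorem \ref{thm:char}}
\newtheorem*{indexagain}{Theorem \ref{thm:index}}
\newtheorem*{fragain}{Theorem \ref{thm:fr}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\KO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Cancellable Countable Groups and the Double Hyperjump}
\author{Claude}
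\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a countable abelian group can be cancelled from direct sums if and only if it is the direct sum of a finitely generated free group and a group whose endomorphism ring has $1$ in the stable range, and that it suffices to test cancellation against countable groups. We deduce that the index set of the cancellable groups is $m$-complete among the sets which are $\Pi^1_1$ relative to Kleene's $\KO$, even for torsion-free groups. This proves one half of a conjecture of Harrison-Trainor and Ho and refutes the other half, which predicted $\Pi^1_2$-completeness. For torsion-free groups of finite rank the index set is $\Pi^0_4$ $m$-complete.
\end{abstract}

\section{Introduction}

Throughout, ``group'' means abelian group. A group $A$ is \emph{cancellable} if $A\oplus G\cong A\oplus H$ implies $G\cong H$ for all groups $G$ and $H$. It \emph{cancels with countable groups} if this implication holds whenever $G$ and $H$ are countable. The study of these notions goes back to a test problem of Kaplansky \cite{Kap54}, which Walker \cite{Wal56} and Cohn \cite{Coh56} solved by proving that finitely generated groups are cancellable. A second source of examples comes from the following condition on the endomorphism ring $E(A)$.

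\begin{definition}
A pair $(a,c)$ in a ring $R$ is \emph{unimodular} if $aR+cR=R$. The ring \emph{has $1$ in the stable range} if $a+cR$ contains a unit for every unimodular pair $(a,c)$.
\end{definition}

Evans \cite{Eva73} proved that $A$ is cancellable whenever $E(A)$ has $1$ in the stable range. The group $\Z$ shows that the converse fails. In rank 1 it is the only exception.

\begin{theorem}[Fuchs and Loonstra \cite{FL71}]
A nonzero subgroup $A$ of $\Q$ is cancellable exactly when $A\cong\Z$ or $E(A)$ has $1$ in the stable range.
\end{theorem}

For a cancellable torsion-free group $A$ of finite rank without free summands, Stelzer \cite{Ste85} showed that units lift from $E(A)/nE(A)$ to $E(A)$, and Blazhenov \cite{Bla96,Bla24} went on to give a complete criterion for cancellation in finite rank. Crawley \cite{Cra65} treated countable torsion groups by means of Ulm invariants. Breaz \cite{Bre20a,Bre20b} proved versions of Stelzer's theorem for certain self-small mixed groups of finite torsion-free rank.

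Harrison-Trainor and Ho asked how simple a characterization of cancellation can be. They measured this by the \emph{index set} of a class, the set of $i$ such that the $i$th computable structure belongs to the class.

\begin{theorem}[Harrison-Trainor and Ho \cite{HH18}]\label{thm:HH}
The index set of the cancellable torsion-free groups of rank 1 is $\Pi^0_4$ $m$-complete. The index set of the cancellable torsion-free groups is $\Pi^1_1$ $m$-hard.
\end{theorem}

Since $G$ and $H$ may have any cardinality, the definition of cancellation gives no bound in the analytical hierarchy, and \cite{HH18} obtains no upper bound beyond rank 1. It is conjectured there that, for countable groups, (a) cancelling with countable groups implies being cancellable, so that the index set is $\Pi^1_2$, and (b) the index set is $\Pi^1_2$ $m$-hard.

Our first theorem proves (a). It extends the theorem of Fuchs and Loonstra to all countable groups, with no restriction on rank or torsion.

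\begin{theorem}\label{thm:char}
For a countable group $A$, the following are equivalent:
\begin{enumerate}
\item $A$ is cancellable;
\item $A$ cancels with countable groups;
\item $A\cong\Z^n\oplus B$, where $n$ is finite and $E(B)$ has $1$ in the stable range.
\end{enumerate}
\end{theorem}

\noindent The countability of $A$ cannot be dropped (Remark \ref{rem:uncountable}).

Condition (3) still appears to be $\Pi^1_2$, as it says that for all endomorphisms of a certain kind there is another. We will see that the second endomorphism can be built by a back-and-forth argument, once we know which finite partial maps extend to endomorphisms. That information is computable from Kleene's $\KO$, the complete $\Pi^1_1$ set. Write $\Pi^1_1(\KO)$ for the class of sets which are $\Pi^1_1$ relative to $\KO$. The double hyperjump $\KO^{\KO}$ is $m$-complete for this class, and $\Pi^1_1\subsetneq\Pi^1_1(\KO)\subsetneq\Delta^1_2$; see \cite{Sac90} for background.

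\begin{theorem}\label{thm:index}
The index set of the cancellable groups is $\Pi^1_1(\KO)$ $m$-complete, and so is the index set of the cancellable torsion-free groups.
\end{theorem}

\noindent Thus (b) is false, since the index set is $\Delta^1_2$. The lower bound of Theorem \ref{thm:HH} is not sharp either: the index set is not even hyperarithmetic in $\KO$. In finite rank, on the other hand, the complexity does not rise above that of rank 1.

\begin{theorem}\label{thm:fr}
The index set of the cancellable torsion-free groups of finite rank is $\Pi^0_4$ $m$-complete. The same holds for each fixed rank $n\geq1$.
\end{theorem}

\noindent Only the upper bound in Theorem \ref{thm:fr} needs proof, as the hardness is due to \cite{HH18}. The proofs of Theorems \ref{thm:index} and \ref{thm:fr} relativize.

Section \ref{sec:sr} contains the back-and-forth lemma, which is used in both Theorem \ref{thm:char} and Theorem \ref{thm:index}. Sections \ref{sec:torsion} and \ref{sec:char} prove Theorem \ref{thm:char}. The first deals with torsion, using the method of Kaplansky and Mackey \cite{KM51}. The second works modulo torsion. There we twist an extension involving a rigid group, as in \cite{FL71,Ste85}, and obtain rigidity by Corner's method \cite{Cor63}. Sections \ref{sec:fr} and \ref{sec:inf} compute the index sets.

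\section{Background on the Stable Range}\label{sec:sr}

If $ab+cd=1$ then $(1-ab)R\subseteq cR$. So in checking that a ring has $1$ in the stable range it is enough to consider the pairs $(a,1-ab)$. We use the following standard results; see \cite{Vas71,Vas84,War80}.

\begin{fact}\label{fact:sr}
Having $1$ in the stable range is left-right symmetric. It holds for local rings, and it passes to matrix rings and direct products. If $I$ is an ideal with $I^2=0$, it holds for $R$ if and only if it holds for $R/I$. If it holds for $E(A)$ and $E(B)$, then it holds for $E(A\oplus B)$.
\end{fact}

The next lemma is a form of Vaserstein's observation \cite{Vas84} that the condition passes to one-sided ideals.

\begin{lemma}\label{lem:relative}
Suppose that $R$ has $1$ in the stable range, $(a,c)$ is unimodular, and $u$ is a unit. Then $a+cy$ is a unit for some $y\in R(a-u)$.
\end{lemma}
\begin{proof}
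Replacing $a$ by $au^{-1}$, we may assume that $u=1$. Write $a=1+l$ and $ab+cd=1$. Since $l$ commutes with $a$, we have $1=a-l(ab+cd)=a(1-lb)-lcd$. So $(a,lc)$ is unimodular, and $a+lct=1+l(1+ct)$ is a unit for some $t$. In any ring, $1+xy$ is a unit if and only if $1+yx$ is. Hence $1+(1+ct)l=a+ctl$ is a unit.
\end{proof}

Let $V$ be a countable group. A subset of $E(V)$ is \emph{closed} if it is closed under pointwise limits, where $V$ is discrete. Fix a closed subring $E$ of $E(V)$ and a closed two-sided ideal $N$ of $E$. We say that $a\in E$ \emph{splits on} $S\subseteq V$ if there is $r\in E$ with $ra=1$ on $S$. If $a$ has an inverse $a'$ modulo $N$, then $r$ can be chosen inverse to $a$ modulo $N$: replace it by $a'+(1-a'a)r$. Consider the following condition.

\begin{itemize}
\item[$(*_N)$] Whenever $(a,c)$ is unimodular, $a$ is invertible modulo $N$, $S\subseteq S'$ are finite subsets of $V$, and $a$ splits on $S$, there is $y\in N$ vanishing on $S$ such that $a+cy$ splits on $S'$.
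\end{itemize}

\begin{lemma}\label{lem:bf}
Assume $(*_N)$. If $(a,c)$ is unimodular and $a$ is invertible modulo $N$, then $a+cE$ contains a unit of $E$.
\end{lemma}
\begin{proof}
The hypothesis is the ``forth'' step. We first derive the ``back'' step from it.

\begin{claim}
Let $(a,c)$ be as in the lemma, let $a$ split on a finite set $S$, and let $x\in V$. There are $y\in N$ vanishing on $S$ and $z\in V$ such that $(a+cy)z=x$ and $a+cy$ splits on $S\cup\{z\}$.
\end{claim}
\begin{proof}
We may assume that $c=1-ab$. Choose $r$, inverse to $a$ modulo $N$, with $ra=1$ on $S$. Put $b_1=b+(1-ba)r$. Then $b_1\equiv r \pmod N$ and $1-b_1a=(1-ba)(1-ra)$. So $b_1a=1$ on $S$, and therefore $b_1$ splits on $aS$. Apply $(*_N)$ to the pair $(b_1,1-b_1a)$. We get $y_1\in N$ vanishing on $aS$, and $q\in E$, such that $b_2=b_1+(1-b_1a)y_1$ satisfies $qb_2=1$ on $aS\cup\{x\}$.

We have $b_2=b+(1-ba)r_2$, where $r_2=r+(1-ra)y_1$. Note that $r_2\equiv r\pmod N$ and that $r_2a=b_2a=1$ on $S$. Since $a(1-ba)=ca$,
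\[ ab_2+c(1-ar_2)=1. \]
Let $y=(1-ar_2)q\in N$. For $v\in aS\cup\{x\}$ we have $yb_2v=(1-ar_2)v$, and so $(a+cy)b_2v=v$. For $s\in S$ we have $ys=yb_2as=(1-ar_2)as=0$. Take $z=b_2x$. Then $S\cup\{z\}=b_2(aS\cup\{x\})$, and $b_2(a+cy)=1$ on this set.
\end{proof}

Enumerate $V$ as $x_0,x_1,\ldots$, and let $a_0=a$ and $S_0=\varnothing$. Given $a_k$ splitting on $S_k$, apply the claim and then $(*_N)$. This gives $y_k\in N$ vanishing on $S_k$ and a finite $S_{k+1}\supseteq S_k$ such that $a_{k+1}=a_k+cy_k$ splits on $S_{k+1}$ and $x_k\in S_{k+1}\cap a_{k+1}S_{k+1}$. The sum $y=\sum_k y_k$ converges pointwise, and $a+cy$ agrees with $a_k$ on $S_k$. So $a+cy$ is onto and splits on every finite set. It is therefore bijective, and its inverse is a pointwise limit of elements of $E$.
\end{proof}

\begin{corollary}\label{cor:local}
A closed subring $E$ of $E(V)$ has $1$ in the stable range if and only if $(*_E)$ holds.
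\end{corollary}
\begin{proof}
One direction is Lemma \ref{lem:bf} with $N=E$. For the other, let $(a,c)$ be unimodular and let $ra=1$ on $S$. Since $Ea+E(1-ra)=E$, left-right symmetry gives a unit $u=a+t(1-ra)$, and $u$ agrees with $a$ on $S$. Lemma \ref{lem:relative} gives $y$ vanishing on $S$ such that $a+cy$ is a unit, and a unit splits on every set.
\end{proof}

\section{Groups with Torsion}\label{sec:torsion}

Write $tA$ for the torsion subgroup of $A$ and $t_pA$ for its $p$-component. In this section and the next, $N$ is the closed ideal $\Hom(A,tA)$ of $E(A)$.

Let $J_p$ be the ring of $p$-adic integers. For a $J_p$-module $M$, the submodules $p^\alpha M$ are defined as usual for ordinals $\alpha$, and their intersection $p^\infty M$ is divisible. The \emph{height} $h(x)$ is the largest $\alpha\leq\infty$ with $x\in p^\alpha M$. If $X$ is a finitely generated submodule, then every coset $z+X$ has an element of greatest height. Indeed, the sets $\{x\in X: z+x\in p^\alpha M\}$ decrease continuously with $\alpha$, and each is empty or a coset of a submodule of $X$, hence compact. We call such an element \emph{proper}. If $z$ is proper, $x\in X$, and $0<j<p$, then $h(x+jz)=\min(h(x),h(z))$.

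\begin{lemma}\label{lem:extend}
Let $M$ be a countably generated $J_p$-module, $X$ a finitely generated submodule, and $T$ a $p$-group. Every $J_p$-linear map $\theta\colon X\to T$ which does not decrease heights (computed in $M$ and $T$) extends to $M$.
\end{lemma}
\begin{proof}
It is enough to extend $\theta$ to $X+J_pz$ without decreasing heights, for any $z\notin X$. If $pz\in X$, take $z$ proper. There is $w\in T$ with $pw=\theta(pz)$ and $h(w)\geq h(z)$, and we set $\theta(z)=w$. Iterating this handles every $z$ of finite order modulo $X$.

Now let $z$ have infinite order modulo $X$. The group $\theta(X)$ is finite. For each $t\in\theta(X)$ of height $\beta<\infty$, pick $x_t\in X$ with $\theta(x_t)=t$. Then $x_t\notin\ker\theta+p^{\beta+1}M$. A cyclic $J_p$-module $C$ has $\bigcap_m p^mC=0$, so for all large $m$,
\[ x_t\notin\ker\theta+p^{\beta+1}M+J_pp^mz. \]
Choose one $m$ which works for all $t$. Extending $\theta$ by zero on $J_pp^mz$ then does not decrease heights, and we are back in the previous case.
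\end{proof}

Put $A_p=J_p\otimes A$. Its torsion submodule is $t_pA$, and heights in $t_pA$ agree with heights in $A_p$. We identify homomorphisms from $A$ to a $p$-group with $J_p$-linear maps from $A_p$ to that group. Endomorphisms of $A$ act on $A_p$, and an element of $N$ acts through its $p$-component. Let $U_{p,\alpha}$ be the image in $p^\alpha A_p/p^{\alpha+1}A_p$ of
\[ (p^\alpha A_p)[p]=\{x\in p^\alpha A_p: px=0\}. \]
The dimensions of the spaces $U_{p,\alpha}$ are the Ulm invariants of $tA$.

\begin{proposition}\label{prop:ulm}
If $A$ is countable and cancels with countable groups, then every $U_{p,\alpha}$ is finite.
\end{proposition}
\begin{proof}
Suppose that $U_{p,\alpha}$ is infinite, so that $\alpha$ is a countable ordinal. Let $C$ be a countable $p$-group such that $p^\alpha C=\langle s\rangle$ has order $p$, for instance a generalized Pr\"ufer group \cite[\S81]{Fuc73}. Enumerate $A$ as $x_0,x_1,\ldots$. We choose $u_n\in(p^\alpha A_p)[p]$ and $\psi_n\colon A_p\to C$ such that
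\[ \psi_n(u_n)=s,\qquad \psi_n(u_m)=0\ \ (m\neq n),\qquad \psi_n(x_i)=0\ \ (i<n). \]
At stage $n$, let $X$ be the submodule generated by the $x_i$ and $u_i$ with $i<n$. The common kernel of $\psi_0,\ldots,\psi_{n-1}$ in $(p^\alpha A_p)[p]$ has finite index, so it has infinite image in $A_p/p^{\alpha+1}A_p$. The image of $X$ has only finitely many elements of order $p$. So this kernel contains some $u_n\notin X+p^{\alpha+1}A_p$. The map on $X\oplus\langle u_n\rangle$ which kills $X$ and sends $u_n$ to $s$ does not decrease heights, and Lemma \ref{lem:extend} extends it to $\psi_n$.

Let $D=C^{(\omega)}$ be the direct sum of countably many copies of $C$. The $\psi_n$ define a map $\psi\colon A\to D$. By Lemma \ref{lem:extend} there is $\phi\colon D\to A$ sending the $n$th copy of $s$ to $u_n$. Then $1-\psi\phi$ kills $p^\alpha D$, so it factors through $G=D/p^\alpha D$. Thus the identity of $D$ factors through $A\oplus G$, which makes $D$ a summand of $A\oplus G$. As $D\cong D\oplus D$, we get $A\oplus G\cong A\oplus G\oplus D$. But $G\not\cong G\oplus D$, since $p^\alpha G=0$ and $p^\alpha D\neq0$.
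\end{proof}

When $A$ is torsion, every endomorphism is invertible modulo $N$, and the next proposition is essentially Crawley's theorem \cite{Cra65}.

\begin{proposition}\label{prop:lift}
Let $A$ be countable and reduced, with every $U_{p,\alpha}$ finite. If $(a,c)$ is unimodular in $E(A)$ and $a$ is invertible modulo $N$, then $a+cE(A)$ contains a unit.
\end{proposition}
\begin{proof}
We begin with one prime at a time.

\begin{claim}
Let $X\subseteq X'$ be finitely generated submodules of $A_p$ with $X'/X$ finite. Suppose that $(a,c)$ is unimodular and that $a$ preserves heights on $X$. There is $y\colon A\to t_pA$ vanishing on $X$ such that $a+cy$ preserves heights on $X'$.
\end{claim}
\begin{proof}
By induction we may assume that $X'/X$ has order $p$. Let $z\in X'\setminus X$ be proper, of height $\alpha$. If $\alpha=\infty$, take $y=0$. Otherwise write $\bar v$ for the class of $v\in p^\alpha A_p$ modulo $p^{\alpha+1}A_p$. Let $\bar X$ be the image of $X\cap p^\alpha A_p$, and let $U=U_{p,\alpha}$. We show that
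\begin{equation}\label{eq:w}
a\bar z+c\bar w\notin a\bar X\quad\text{for some } w\in(p^\alpha A_p)[p].
\end{equation}
Observe that $\bar v\in U$ if and only if $h(pv)\geq\alpha+2$. For $v\in X'\cap p^\alpha A_p$ we have $pv\in X$, so $h(apv)=h(pv)$. For such $v$, therefore, $a\bar v\in U$ implies $\bar v\in U$.

Suppose that \eqref{eq:w} fails. Then $a\bar z=a\bar x$ for some $\bar x\in\bar X$, and $cU\subseteq a\bar X$. The element $\bar z-\bar x$ is nonzero because $z$ is proper, and it lies in $U$ by the observation. So $a$ is not injective on $U$. The observation also gives $cU\subseteq a\bar X\cap U\subseteq aU$. By unimodularity $U=aU+cU=aU$, which is impossible as $U$ is finite.

Take $w$ as in \eqref{eq:w}. The map on $X'$ which kills $X$ and sends $z$ to $w$ does not decrease heights, so it extends to $y\colon A_p\to t_pA$. Let $x\in X$ and $0<j<p$. If $h(x)<\alpha$, then $x+jz$ and its image $ax+j(az+cw)$ both have height $h(x)$. Otherwise both have height $\alpha$, by \eqref{eq:w}.
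\end{proof}

By Lemma \ref{lem:bf} it suffices to verify $(*_N)$. Let $a$, $c$, and $S\subseteq S'$ be given as there. Choose $r$, inverse to $a$ modulo $N$, with $ra=1$ on $S$. Let $X'_p$ be the submodule of $A_p$ generated by the image of $S'$, and let $X_p=X'_p\cap\ker(1-ra)$. Then $X_p$ contains the image of $S$, and $a$ preserves heights on $X_p$. Since $1-ra\in N$, the quotient $X'_p/X_p$ is finite, and it is zero for almost all $p$. Apply the claim at each of the remaining primes and add up the resulting maps. We obtain $y\in N$ vanishing on $S$ such that $a'=a+cy$ preserves heights on $X'_p$ for every $p$.

It remains to see that $a'$ splits on $S'$. Let $\nu=1-ra'\in N$, and define $\theta_p\colon a'X'_p\to t_pA$ by $\theta_p(a'x)=\nu x$. This is well defined: if $a'x=0$ then $h(x)=\infty$, and so $\nu x\in p^\infty t_pA=0$. It does not decrease heights, so it extends to $A_p$. For almost all $p$ we have $\nu X'_p=0$, and then we take the extension to be zero. The sum $\theta=\sum_p\theta_p\in E(A)$ satisfies $\theta a'=\nu$ on $S'$. Hence $(r+\theta)a'=1$ on $S'$.
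\end{proof}

\section{The Characterization}\label{sec:char}

We use two classical results \cite[\S19]{Fuc70}. Pontryagin's criterion says that a countable torsion-free group is free if all of its subgroups of finite rank are free. Stein's theorem says that every countable group can be written as $A=F\oplus B$ with $F$ free and $\Hom(B,\Z)=0$. Here $B$ is necessarily the intersection of the kernels of all maps $A\to\Z$.

Let $\Zh=\prod_pJ_p$. Inside $\Q\otimes\Zh$ we have $\Zh\cap\Q=\Z$ and $\Zh+\Q=\Q\otimes\Zh$.

\begin{lemma}\label{lem:generic}
Let $A$ be countable and reduced, with $\Hom(A,\Z)=0$. There are $t_0,t_1,\ldots\in\Zh$, algebraically independent over $\Q$, such that the ring $\Pi=\Zh\cap\Q[t_0,t_1,\ldots]$ has the following properties:
\begin{enumerate}
\item $\Pi\otimes A$ is reduced;
\item $\Hom(A,\Pi)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We choose $t=(t_i)$ in the compact space $\Zh^\omega$ outside countably many closed nowhere dense sets. Note that a polynomial with coefficients in a $\Q$-vector space is zero if it vanishes at all integer points of a nonempty open set. Indeed, these points include a product of infinite arithmetic progressions.

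For (1), let $A'=A\oplus\Z$, and let $A^\#$ be the quotient of $\Zh\otimes A'$ by its maximal divisible subgroup $D$. This is a reduced $\Zh$-module. The group $A'$ embeds in $\Zh\otimes A'$ with torsion-free quotient. So $A'\cap D$ is divisible, hence zero, and $A'$ embeds in $A^\#$.

The kernel $L$ of any $\Zh$-linear map $\Zh^n\to A^\#$ is closed. To see this, note that its components $L_p\subseteq J_p^n$ are closed and that $\bigoplus_pL_p\subseteq L\subseteq\prod_pL_p$. The group $(\prod_pL_p)/L$ is divisible and embeds in $A^\#$, so it is zero.

Let $f$ be a polynomial with coefficients in $A'$, not all of them torsion. By the last paragraph, $\{t: f(t)=0\text{ in }A^\#\}$ is closed. At its integer points $f$ vanishes in $\Q\otimes A'$, so it has empty interior. Choose $t$ outside all these sets. Taking coefficients in $\Z$ shows that the $t_i$ are algebraically independent. Every element of $\Pi\otimes A$ has a nonzero multiple of the form $f(t)$, so the kernel of $\Pi\otimes A\to A^\#$ is torsion. As $\Pi/\Z$ is torsion-free and divisible, the torsion of $\Pi\otimes A$ lies in $A$. So the kernel is zero, which proves (1).

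For (2), we build a continuous chain $tA=A_0\subset A_1\subset\cdots$ with each $A/A_\alpha$ torsion-free. If $A/A_\alpha\neq0$, then it is not free. By Pontryagin's criterion it has a non-free pure subgroup of finite rank. Let $B_\alpha=A_{\alpha+1}/A_\alpha$ be one of least rank. Then $\Hom(B_\alpha,\Z)=0$, as otherwise $B_\alpha$ would be the sum of $\Z$ and a pure subgroup of smaller rank. The chain reaches $A$ at a countable ordinal, and it suffices to arrange that $\Hom(B_\alpha,\Pi)=0$ for all $\alpha$.

There are only countably many nonzero homomorphisms $\lambda\colon B_\alpha\to\Q[X_0,X_1,\ldots]$. For each of them, the set
\[ \{t: \lambda(x)(t)\in\Zh\text{ for all }x\in B_\alpha\} \]
is closed. At an integer point $t$ of this set, $x\mapsto\lambda(x)(t)$ maps $B_\alpha$ into $\Zh\cap\Q=\Z$, so it is zero. Hence the set has empty interior. Choosing $t$ outside these sets as well gives (2).
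\end{proof}

\begin{proposition}\label{prop:modtorsion}
Let $A$ be countable and reduced, with $\Hom(A,\Z)=0$, and suppose that $A$ cancels with countable groups. Let $a,b\in E(A)$ and $c=1-ab$. Then $a+cE(A)$ contains an element which is invertible modulo $N$.
\end{proposition}
\begin{proof}
We construct a countable group $G_e$ for each $e\in E(A)$. We then show that $A\oplus G_1\cong A\oplus G_a$, and that any isomorphism $G_1\to G_a$ yields the required element.

\paragraph{Construction.} Take $\Pi$ from Lemma \ref{lem:generic}, and rename its independent elements $s,w_0,w_1,\ldots$. Put
\[ \Pi_0=\Pi\cap\Q[s],\qquad R_i=\Pi\cap(\Q+\Q w_i). \]
Then $R_i/\Z\cong\Q$, and $\Pi_0/\Z\cong\Q[s]/\Q$ is a $\Q$-vector space of infinite dimension. Fix a homomorphism $\xi\colon A\to\Pi_0/\Z$ with kernel $tA$. We regard its values as cosets of $\Z$.

We work in the countable reduced $\Pi$-module
\[ M=(\Pi\otimes A)\oplus(\Pi\otimes A)\oplus\Pi, \]
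identifying $A$ with $1\otimes A$. Let
\[ K_0=\{(0,x,\omega): x\in A,\ \omega\in\xi(cx)\}. \]
List the elements of $K_0$ with $\omega\neq0$ as $k_0=(0,0,1),k_1,k_2,\ldots$. They generate $K_0$. For $e\in E(A)$ define
\[ K=\sum_iR_ik_i,\qquad P_e=\{(z,0,\omega): z\in A,\ \omega\in\xi(ez)\},\qquad G_e=P_e+K. \]
Let $\pi\colon G_e\to A$ be the first coordinate, which is onto. For $z\in A$ and any $\omega'\in\xi(ez)$,
\begin{equation}\label{eq:member}
(z,x,\omega)\in G_e\iff(0,x,\omega-\omega')\in K\iff(ez,x,\omega)\in G_1.
\end{equation}
We also have:
\begin{equation}\label{eq:K0}
\text{an element of $K$ with last coordinate in $\Pi_0$ lies in $K_0$.}
\end{equation}
Indeed, write the element as $\sum_i(q_i+q_i'w_i)k_i$ with $q_i+q_i'w_i\in R_i$. The last coordinate of each $k_i$ is a nonzero element of $\Q[s]$. So all $q_i'$ vanish, and then $q_i\in\Pi\cap\Q=\Z$.

\paragraph{Verification.} We write $\equiv$ for congruence modulo torsion elements.

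\begin{claim}
$A\oplus G_1\cong A\oplus G_a$.
\end{claim}
\begin{proof}
For $v\in A$ and $\omega\in\xi(cv)$ we have $(cv,-v,0)=(cv,0,\omega)-(0,v,\omega)\in G_1$. Consider the automorphism of $A\oplus A\oplus(\Pi\otimes A)\oplus\Pi$ given by
\[ (z',z,x,\omega)\mapsto(v,\ z'+bv,\ x+v,\ \omega),\qquad\text{where } v=z-az'. \]
We have $a(z'+bv)=z-cv$. By \eqref{eq:member}, $(z'+bv,x+v,\omega)\in G_a$ if and only if $(z-cv,x+v,\omega)\in G_1$, which holds if and only if $(z,x,\omega)\in G_1$. So the automorphism takes $A\oplus G_1$ onto $A\oplus G_a$.
\end{proof}

\begin{claim}
For every homomorphism $\phi\colon G_e\to G_{e'}$ there is $n\in\Z$ such that $\phi(k)\equiv nk$ for all $k\in K$.
\end{claim}
\begin{proof}
The map $r\mapsto\phi(rk_i)-r\phi(k_i)$ from $R_i$ to $M$ kills $\Z$. Its image is therefore divisible, hence zero. In particular $w_i\phi(k_i)\in G_{e'}$.

View the elements of $\Q\otimes M$ as polynomials in $w_0,w_1,\ldots$ with coefficients in $\Q[s]\otimes(A\oplus A\oplus\Z)$. The $k_j$ are nonzero constants, and every element of $G_{e'}$ has the form $v+\sum_jq_jw_jk_j$ with $v$ constant and $q_j\in\Q$. Write $\phi(k_i)$ in this form. Since $w_i\phi(k_i)$ has this form too, all $q_j$ vanish and $v$ is a rational multiple of $k_i$. So $\phi(k_i)=n_ik_i$ in $\Q\otimes M$ for some $n_i\in\Q$.

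The last coordinate of $\phi(k_0)$ shows that $n_0\in\Pi\cap\Q=\Z$. If $k_i$ and $k_0$ are linearly dependent in $\Q\otimes M$, then $n_i=n_0$. If they are independent, then one of $k_i+k_0$ and $k_i+2k_0$ is some $k_l$, and comparing coefficients gives $n_i=n_l=n_0$. Finally, $\phi(rk_i)=r\phi(k_i)\equiv n_0rk_i$ for all $r\in R_i$.
\end{proof}

\begin{claim}
With $\phi$ and $n$ as above, there is $u\in E(A)$ such that $\pi\phi(g)\equiv u\pi(g)$ for all $g\in G_e$, and $ne-e'u\in cE(A)+N$.
\end{claim}
\begin{proof}
Let $\tau=\phi(k_0)-nk_0$, a torsion element of $G_{e'}$. Since $\Pi/\Z$ is divisible, $\Pi\tau=\Z\tau\subseteq G_{e'}$. The homomorphism
\[ P_e\to M,\qquad (z,0,\omega)\mapsto\phi(z,0,\omega)-(0,0,n\omega)-\omega\tau \]
kills $k_0$, so it factors through $P_e/\Z k_0\cong A$. Its last coordinate is zero because $\Hom(A,\Pi)=0$. Hence there are homomorphisms $u,v\colon A\to\Pi\otimes A$ such that
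\[ \phi(z,0,\omega)-\omega\tau=(uz,vz,n\omega)\qquad\text{for all }(z,0,\omega)\in P_e. \]
This element is in $G_{e'}$, so $uz\in A$. Choose $\omega'\in\xi(e'uz)$. By \eqref{eq:member} and \eqref{eq:K0}, we have $(0,vz,n\omega-\omega')\in K_0$. That is, $vz\in A$ and $\xi(nez-e'uz)=\xi(cvz)$. So $u,v\in E(A)$ and $ne-e'u-cv\in N$. The displayed formula gives $\pi\phi\equiv u\pi$ on $P_e$. On $K$, both sides take torsion values.
\end{proof}

By the first claim and the hypothesis on $A$, there is an isomorphism $\phi\colon G_a\to G_1$. Let $n,u$ be attached to $\phi$, and $n',u'$ to $\phi^{-1}$. From $k_0\equiv nn'k_0$ we get $n=\pm1$. Since $\pi$ is onto, $u$ and $u'$ are inverse to each other modulo $N$. The last claim gives $na-u\in cE(A)+N$. So some element of $a+cE(A)$ is congruent to $\pm u$ modulo $N$.
\end{proof}

We can now prove the characterization.

\begin{charagain}
For a countable group $A$, the following are equivalent: (1) $A$ is cancellable; (2) $A$ cancels with countable groups; (3) $A\cong\Z^n\oplus B$, where $n$ is finite and $E(B)$ has $1$ in the stable range.
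\end{charagain}
\begin{proof}
That (3) implies (1) follows from the theorems of Walker and Cohn and of Evans, and (1) trivially implies (2).

Assume (2). Write $A=F\oplus B$ as in Stein's theorem, and $B=D\oplus C$ with $D$ divisible and $C$ reduced. Every summand of $A$ cancels with countable groups. For countable $X\neq0$ the group $X^{(\omega)}$ does not, since $X^{(\omega)}\oplus X\cong X^{(\omega)}$. So $F$ has finite rank, and $D\cong\Q^m\oplus\bigoplus_p\Z(p^\infty)^{m_p}$ with $m$ and all $m_p$ finite. The two summands of $D$ have endomorphism rings $M_m(\Q)$ and $\prod_pM_{m_p}(J_p)$. By Fact \ref{fact:sr}, it remains to show that $E(C)$ has $1$ in the stable range.

Let $a,b\in E(C)$ and $c=1-ab$. By Proposition \ref{prop:modtorsion}, some $a'\in a+cE(C)$ is invertible modulo $\Hom(C,tC)$. The pair $(a',c)$ is unimodular. By Propositions \ref{prop:ulm} and \ref{prop:lift}, the set $a'+cE(C)=a+cE(C)$ contains a unit.
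\end{proof}

\begin{remark}\label{rem:stein}
The proof shows that if $A=F\oplus B$ is as in Stein's theorem, then $A$ is cancellable if and only if $F$ has finite rank and $E(B)$ has $1$ in the stable range.
\end{remark}

\begin{remark}\label{rem:uncountable}
The uncountable group $A=J_p^{(\omega)}$ is not cancellable, but it cancels with countable groups. Suppose that $A\oplus G\cong A\oplus H$ with $G$ and $H$ countable. Let $\delta\colon G\to H$ and $\delta'\colon H\to G$ be the components of the isomorphism and its inverse. Then $\delta'\delta=1-\gamma\beta$ for some $\beta\colon G\to A$ and $\gamma\colon A\to G$. Every homomorphism $J_p\to A$ is $J_p$-linear, hence zero or injective. As $\beta\gamma$ has countable image, it is zero. So $(\gamma\beta)^2=0$ and $\delta'\delta$ is an automorphism. By symmetry so is $\delta\delta'$, and $\delta$ is an isomorphism.
\end{remark}

\section{Finite Rank Case}\label{sec:fr}

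\begin{fragain}
The index set of the cancellable torsion-free groups of finite rank is $\Pi^0_4$ $m$-complete. The same holds for each fixed rank $n\geq1$.
\end{fragain}
\begin{proof}
A group $G$ is cancellable if and only if $G\oplus\Z^{n-1}$ is, so hardness follows from Theorem \ref{thm:HH}.

Being a torsion-free group of finite rank, or of rank $n$, is $\Sigma^0_3$. By Remark \ref{rem:stein}, such a group $A$ is cancellable if and only if
\begin{quote}
for every idempotent $e\in E(A)$, either $\Hom(eA,\Z)\neq0$ or the ring $eE(A)e$ has $1$ in the stable range.
\end{quote}
Given a maximal independent tuple in $A$, we can compute the rational coordinates of each element. Endomorphisms then become rational matrices, and maps to $\Z$ become rational vectors. It is $\Pi^0_2$ to say that a matrix maps $A$ into $A$, or that a vector maps $eA$ into $\Z$. So the first alternative is $\Sigma^0_3$. The second says that for all matrices $a,b\in eE(A)e$ there are matrices $y,u\in eE(A)e$ such that $u$ is inverse to $a+(e-ab)y$ in that ring. This is $\Pi^0_4$. Being a maximal independent tuple is $\Pi^0_2$. Quantifying universally over such tuples and over $e$, we get a $\Pi^0_4$ condition.
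\end{proof}

\section{Infinite Rank Case}\label{sec:inf}

We first prove the upper bound in Theorem \ref{thm:index}.

\begin{proposition}\label{prop:upper}
The index set of the cancellable groups is $\Pi^1_1(\KO)$.
\end{proposition}
\begin{proof}
Being an index for a computable group $A$ is arithmetical. Let $B$ be the intersection of the kernels of all maps $A\to\Z$. For finite tuples, write $\bar x\leadsto\bar x'$ if some endomorphism of $A$ takes $\bar x$ to $\bar x'$. The set $B$ is $\Pi^1_1$ and the relation $\leadsto$ is $\Sigma^1_1$. So both are computable from $\KO$, uniformly in the index. As $B$ is a summand of $A$, on tuples from $B$ the relation $\leadsto$ is the same whether we use endomorphisms of $A$ or of $B$.

By Remark \ref{rem:stein} and Corollary \ref{cor:local}, $A$ is cancellable if and only if $A/B$ has finite rank and $(*_{E(B)})$ holds. The first condition is arithmetical in $\KO$. The second says that for all $a,b,c,d\in E(B)$ with $ab+cd=1$, and all tuples $\bar s,\bar x$ from $B$ with $a\bar s\leadsto\bar s$, there is a tuple $\bar w$ from $B$ such that
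\[ (\bar s,\bar x)\leadsto(\bar0,\bar w)\quad\text{and}\quad(a\bar s,\ a\bar x+c\bar w)\leadsto(\bar s,\bar x). \]
Apart from the universal quantifiers over $a,b,c,d$, this is arithmetical in $\KO$.
\end{proof}

For the lower bound we use the following normal form. A \emph{tree} is a subset of $\omega^{<\omega}$ closed under initial segments.

\begin{lemma}\label{lem:normal}
For every $\Pi^1_1(\KO)$ set $S$ there are uniformly $\Pi^1_1$ trees $P_x$ such that $x\in S$ if and only if $P_x$ is well-founded.
\end{lemma}
\begin{proof}
Take a computable relation $R$ such that $x\notin S$ if and only if $\exists f\,\forall m\,R(x,f|m,\KO|m)$. Take uniformly computable trees $Y_i$ such that $i\in\KO$ if and only if $Y_i$ is well-founded. Code a sequence $(f,Z,g_0,g_1,\ldots)$ of elements of $\omega^\omega$ by a single element. Impose the following requirements, for all $i$ and $m$:
\[ R(x,f|m,Z|m);\qquad Z(i)\leq1;\qquad Z(i)=1\Rightarrow i\in\KO;\qquad Z(i)=0\Rightarrow g_i|m\in Y_i. \]
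Together they force $Z=\KO$, and they can all be met if and only if $x\notin S$. Each is a $\Pi^1_1$ condition on finitely many values. Let $P_x$ consist of the strings which meet every requirement whose relevant values they determine.
\end{proof}

As in \cite{HH18}, we work over a subring $\Lambda$ of $\Q$ which has $1$ in the stable range and is obtained by inverting a computable, infinite and coinfinite set of primes. To get one, list the pairs $(m,n)$ of coprime positive integers. For each pair in turn, choose two primes larger than all those chosen before, the first congruent to $m$ modulo $n$ by Dirichlet's theorem, and invert only the first. Up to unit factors, every unimodular pair of nonzero elements of $\Lambda$ is on the list. So $\Lambda$ has $1$ in the stable range.

We now attach a ring to each tree. Let $V$ be the free $\Lambda$-module with basis $v_{n,\tau}$, where $\tau\in\omega^{<\omega}$ and $0\leq n\leq|\tau|$. Let $V_\sigma$ be the span of the $v_{n,\tau}$ with $\tau\supseteq\sigma$. Define commuting idempotents $e_\sigma$, with $e_\sigma V=V_\sigma$, by
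\[ e_\sigma v_{n,\tau}=\begin{cases}v_{n,\sigma\cup\tau}&\text{if $\sigma$ and $\tau$ are comparable,}\\0&\text{otherwise.}\end{cases} \]
Here $\sigma\cup\tau$ is the longer of the two strings. For a tree $P$, let $E_P$ be the ring of endomorphisms of $V$ which map every $V_\sigma$ into itself and commute with $e_{\sigma i}$ for all $\sigma\in P$ and $i\in\omega$.

\begin{lemma}\label{lem:ring}
$E_P$ has $1$ in the stable range if and only if $P$ is well-founded.
\end{lemma}
\begin{proof}
($\Rightarrow$) Suppose that $f$ is a path through $P$. The submodule
\[ W=\{v\in V: e_{f|m}v=0\text{ for some }m\} \]
is invariant under $E_P$ and does not contain $v_{0,\varnothing}$. Define $a$ and $b$ by
\[ av_{0,\tau}=0,\qquad av_{n+1,\tau}=v_{n,\tau},\qquad bv_{n,\tau}=v_{n+1,\,\tau\cup f|(n+1)}, \]
where the last value is taken to be $0$ if $\tau$ and $f|(n+1)$ are incomparable. Both maps commute with every $e_\sigma$, so they lie in $E_P$. We have $abv_{n,\tau}=e_{f|(n+1)}v_{n,\tau}$, so $c=1-ab$ maps $V$ into $W$. For every $y\in E_P$, then, $(a+cy)v_{0,\varnothing}\in W$. Hence $a+cy$ has no inverse in $E_P$.

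\medskip

($\Leftarrow$) For a string $\sigma$, let $E_\sigma$ be the ring of endomorphisms of $V_\sigma$ which map $V_\tau$ into itself for all $\tau\supseteq\sigma$, and commute with $e_{\tau i}$ whenever $\sigma\subseteq\tau\in P$. Then $E_\varnothing=E_P$. When $P$ is well-founded, the result follows by induction from the next two claims.

\begin{claim}
If $\sigma\notin P$, then $E_\sigma$ has $1$ in the stable range.
\end{claim}
\begin{proof}
Here there are no commutation conditions. The actions on the quotients $V_\tau/\bigoplus_iV_{\tau i}$ define a surjection
\[ E_\sigma\to\prod_{\tau\supseteq\sigma}M_{|\tau|+1}(\Lambda) \]
with closed kernel $N$. The product has $1$ in the stable range. So given a unimodular pair $(a,c)$, we may assume that $a$ is invertible modulo $N$. By Lemma \ref{lem:bf}, it is enough to show that every such $a$ splits on every finite set, for then $(*_N)$ holds with $y=0$.

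Any finite subset of $V_\sigma$ lies in the span $V_F$ of the $v_{n,\tau}$ with $\tau\in F$, for some finite set $F$ of extensions of $\sigma$ which is closed downward above $\sigma$. The span $V'$ of the other basis elements of $V_\sigma$ is invariant under $a$. On $V_\sigma/V'\cong V_F$, the map $a$ induces a finite block triangular matrix with invertible diagonal blocks. This matrix is invertible and maps each $V_F\cap V_\tau$ onto itself. Let $r$ be its inverse on $V_F$, and zero on $V'$. Then $r\in E_\sigma$ and $ra=1$ on $V_F$.
\end{proof}

\begin{claim}
If $\sigma\in P$ and every $E_{\sigma i}$ has $1$ in the stable range, then so does $E_\sigma$.
\end{claim}
\begin{proof}
Write $V_\sigma=L\oplus\bigoplus_iV_{\sigma i}$, where $L$ is the span of the $v_{n,\sigma}$. Each $h\in E_\sigma$ has restrictions $h_i\in E_{\sigma i}$, and induces a matrix $\bar h\in M_{|\sigma|+1}(\Lambda)$ on $V_\sigma/\bigoplus_iV_{\sigma i}$. Conversely, any such matrix lifts to $E_\sigma$. For each $\tau\supseteq\sigma$, let it act on the span of the $v_{n,\tau}$ with $n\leq|\sigma|$, and fix the $v_{n,\tau}$ with $n>|\sigma|$. Invertible matrices lift in this way to units.

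Let $(a,c)$ be unimodular in $E_\sigma$. As $M_{|\sigma|+1}(\Lambda)$ has $1$ in the stable range, we may assume that $\bar a$ is invertible. Let $u$ be a unit with $\bar u=\bar a$. Then $(a-u)L$ lies in the sum of finitely many of the $V_{\sigma i}$. So for almost all $i$,
\[ (a_i-u_i)e_{\sigma i}L=e_{\sigma i}(a-u)L=0. \]
By Lemma \ref{lem:relative}, there are $y_i\in E_{\sigma i}(a_i-u_i)$ such that $a_i+c_iy_i$ is a unit of $E_{\sigma i}$. For almost all $i$ we have $y_ie_{\sigma i}L=0$. Hence the sum $y=\sum_iy_ie_{\sigma i}$ is finite on each element of $V_\sigma$. It defines an element of $E_\sigma$ with restrictions $y_i$ and with $\bar y=0$.

The map $a+cy$ is bijective on $\bigoplus_iV_{\sigma i}$ and on the quotient, so it is bijective. Its inverse commutes with the required idempotents and restricts to an element of $E_{\sigma i}$ on each $V_{\sigma i}$. So the inverse lies in $E_\sigma$.
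\end{proof}
This completes the proof of the lemma.
\end{proof}

It remains to realize $E_P$, up to a square-zero ideal, as the endomorphism ring of a computable group when $P$ is only $\Pi^1_1$. Paths through computable trees will give rise to extra endomorphisms, an idea used in \cite{Rig15,HH18}. Here such a path releases one commutation condition.

\begin{indexagain}
The index set of the cancellable groups is $\Pi^1_1(\KO)$ $m$-complete, and so is the index set of the cancellable torsion-free groups.
\end{indexagain}
\begin{proof}
Being torsion-free is arithmetical, so Proposition \ref{prop:upper} gives both upper bounds. By Lemma \ref{lem:normal}, it suffices to construct, uniformly from an index for a $\Pi^1_1$ tree $P$, a computable torsion-free group $A$ which is cancellable if and only if $P$ is well-founded.

\paragraph{Construction.} For each nonempty string $\sigma$, take a computable tree $T_\sigma$, containing the empty string, which is well-founded if and only if the parent of $\sigma$ is in $P$. This can be done uniformly. For $n\geq0$ let
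\[ C_{\sigma,n}=\bigoplus_{\rho\in T_\sigma,\ |\rho|=n}V, \]
and write $v[\rho]$ for the copy of $v$ in the summand $\rho$. We identify $C_{\sigma,0}$ with $V$. Let $\partial\colon C_{\sigma,n+1}\to C_{\sigma,n}$ send $v[\rho i]$ to $v[\rho]$.

Let $M$ be the direct sum of $V$, a separate copy of each $V_\sigma$, and the modules $U_{\sigma,n}=C_{\sigma,n}\oplus V$. It is a free $\Lambda$-module with a computable basis. Consider the following operators on $M$, each extended by zero on the other summands:
\begin{enumerate}
\item the projections onto $V$, onto the copies of the $V_\sigma$, and onto the $U_{\sigma,n}$;
\item the inclusion into $V$ of the copy of $V_\sigma$;
\item the maps $V\to U_{\sigma,n}$, $v\mapsto(v[\rho],0)$, for $\rho\in T_\sigma$ of length $n$;
\item the maps $U_{\sigma,n}\to V$, $(u,v)\mapsto v$;
\item the maps $U_{\sigma,n+1}\to U_{\sigma,n}$, $(u,v)\mapsto(\partial u,v)$;
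\item the maps $U_{\sigma,0}\to V$, $(u,v)\mapsto u+e_\sigma v$.
\end{enumerate}
List these computably as $\phi_3,\phi_4,\ldots$, and put $\phi_1=0$ and $\phi_2=1$. Let $R$ be the ring of endomorphisms of $M$ which commute with every $\phi_i$.

We pass to a group by the usual method of distinguished submodules (compare \cite{Cor69}). Let $W_0=0\oplus M$, and for $i\geq1$ let $W_i\subseteq M\oplus M$ be the graph of $\phi_i$. Let $p_0,p_1,\ldots$ be the primes which are not inverted in $\Lambda$. Define
\[ A=(M\oplus M)+\sum_{i,k\geq0}p_i^{-k}W_i\ \subseteq\ \Q M\oplus\Q M. \]
This is an infinite c.e.\ subgroup of a computable $\Q$-vector space, so we obtain a computable copy of it uniformly.

\paragraph{Verification.} We identify $R$, and then $E(A)$.

\begin{claim}
Restriction to $V$ maps $R$ onto $E_P$, and its kernel has square zero.
\end{claim}
\begin{proof}
An endomorphism commutes with the operators (1) if and only if it acts on each summand separately. Let $h$ be its action on $V$. Commuting with (2) says that $hV_\sigma\subseteq V_\sigma$ and that the action on the copy of $V_\sigma$ is the restriction of $h$. Commuting with (3) and (4) says that the action on $U_{\sigma,n}$ has the form
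\[ (u,v)\mapsto(hu+\eta_{\sigma,n}v,\ hv) \]
for some $\eta_{\sigma,n}\colon V\to C_{\sigma,n}$, where $h$ acts on $C_{\sigma,n}$ coordinatewise. Commuting with (5) and (6) then says that
\begin{equation}\label{eq:eta}
\partial\eta_{\sigma,n+1}=\eta_{\sigma,n}\quad\text{and}\quad\eta_{\sigma,0}=he_\sigma-e_\sigma h.
\end{equation}

If $T_\sigma$ has a path $g$, then \eqref{eq:eta} can be solved for any $h$ by setting
\[ \eta_{\sigma,n}v=\bigl((he_\sigma-e_\sigma h)v\bigr)[g|n]. \]
If $h$ commutes with $e_\sigma$, it can be solved with all $\eta_{\sigma,n}=0$. Conversely, suppose that \eqref{eq:eta} holds and that $\eta_{\sigma,0}v\neq0$ for some $v$. Every node in the support of $\eta_{\sigma,n}v$ has a child in the support of $\eta_{\sigma,n+1}v$, so $T_\sigma$ has a path.

Thus $h$ extends to an element of $R$ exactly when it maps each $V_\sigma$ into itself and commutes with $e_\sigma$ whenever $T_\sigma$ is well-founded. This is the definition of $E_P$. An element of $R$ with $h=0$ acts on $U_{\sigma,n}$ by $(u,v)\mapsto(\eta_{\sigma,n}v,0)$ and is zero on the other summands. The product of two such elements is zero.
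\end{proof}

\begin{claim}
$E(A)\cong R$.
\end{claim}
\begin{proof}
Each $g\in R$ gives the endomorphism $g\oplus g$ of $A$. Conversely, an endomorphism $\psi$ of $A$ extends to $\Q M\oplus\Q M$ and preserves each localization
\[ \Z_{(p_i)}A=\Z_{(p_i)}(M\oplus M)+\Q W_i. \]
Define a map $\Q M\oplus\Q M\to\Q M$ by $(m,m')\mapsto m'-\phi_im$ if $i\geq1$, and by $(m,m')\mapsto m$ if $i=0$. It has kernel $\Q W_i$, and it takes $\Z_{(p_i)}A$ onto the reduced group $\Z_{(p_i)}M$. So $\Q W_i$ is the maximal divisible subgroup of $\Z_{(p_i)}A$, and $\psi$ preserves it.

Taking $i=0,1,2$ shows that $\psi=g\oplus g$ for a linear map $g$ on $\Q M$. The other values of $i$ show that $g$ commutes with every $\phi_i$. The map induced by $\psi$ modulo $\Q W_i$ is then $g$, so $g$ preserves $\Z_{(p_i)}M$ for every $i$. The intersection of these groups is $M$. Hence $g\in R$.
\end{proof}

Since $A$ is a $\Lambda$-module, $\Hom(A,\Z)=0$. By Remark \ref{rem:stein}, $A$ is cancellable if and only if $E(A)$ has $1$ in the stable range. By the two claims and Fact \ref{fact:sr}, this holds if and only if $E_P$ has $1$ in the stable range. By Lemma \ref{lem:ring}, that happens exactly when $P$ is well-founded.
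\end{proof}

\end{document}
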